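\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mcal}{\mathcal}
\newcommand{\msf}{\mathsf}

\title{Short proofs of two upper bounds on highness notions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Lu Liu. The first says that an oracle with the discrete covering property need not compute a 1-random real. We derive it from Ramsey's theorem for triangles, and the proof applies to any countable family of instances, c.e.\ or not. The second says that, given bounded martingales with initial capital tending to zero and a homogeneous tree with no computable path, some martingale majorizes infinitely many of them and computes no path of the tree. It follows that High(CR,MLR) is weaker than PA-completeness. We derive this theorem from the density of step functions in $L^1$.
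\end{abstract}

\maketitle

\section{Introduction}

Several natural ways of calling an oracle weak for randomness lead to the same class, the $K$-trivial sets \cite{Nies05,HNS} (see \cite{DH,NiesBook} for background). Notions of strength behave differently. Liu \cite{Liu20} separated PA-completeness from High(CR,MLR), and the ability to compute a 1-random real from the discrete covering property. The purpose of this note is to give simpler proofs of the two theorems behind these separations.

An oracle $D$ is in High(CR,MLR) if all reals computably random relative to $D$ are 1-random. Franklin, Stephan and Yu \cite{FSY} showed that this class contains every oracle of PA degree and that its members compute 1-random reals. Miller asked whether it contains only oracles of PA degree. Nies asked whether $C\leq_{\msf{CR}}D$, that is, $\msf{CR}^D\subseteq\msf{CR}^C$, implies $C\leq_T D$. Both questions were answered negatively by \cite[Theorem 3.1]{Liu20}, which is Theorem \ref{thmart} below.

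The other notion is due to Greenberg, Miller and Nies. The \emph{weight} of $X\subseteq\omega\times\omega$ is $\wt(X)=\sum_{(n,m)\in X}2^{-n}$.

\begin{definition}[\cite{GMN}]
A \emph{$\msf{DC}$ instance} is a subset of $\omega\times\omega$ of finite weight, and a \emph{solution} to it is a superset of finite weight. An oracle has the \emph{discrete covering property} if it computes a solution to each c.e.\ instance.
\end{definition}

They proved that this property does not imply PA-completeness, and asked whether it implies computing a 1-random real. The negative answer is \cite[Theorem 2.1]{Liu20}, which is the c.e.\ case of Theorem \ref{thdc} below. Barmpalias and Zhang \cite{BZ} later applied it to incompressible trees. The only earlier proofs of the two theorems that we know are those in \cite{Liu20}.

Liu's proof for discrete covering forces with $\Pi^0_1$ classes of instances. It shrinks a clopen set of outputs repeatedly, using an isoperimetric theorem for the Hamming cube. Each shrinking uses up part of a weight budget, so the argument proceeds in small increments, which are put together by a stagewise enumeration that follows the least weight of the $\Pi^0_1$ class. We keep the idea of repeated shrinking, and the idea of taking the union of counterexamples that share a long initial segment. The new point is an invariant (Definition \ref{defreach}) that survives shrinking \emph{with no loss}. This removes the increments and the stagewise enumeration. We shrink a set by requiring two bits to be equal, so that a monochromatic triangle replaces isoperimetry. Our conditions carry a single set instead of a $\Pi^0_1$ class.

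Liu's proof for martingales finds a common majorant of three martingales through variance inequalities and an extremal problem for random vectors. We keep its forcing and its case distinction, which comes from \cite{Liu12}. But we first subtract a computable approximation, after which the martingales involved are so small that we can just add them.

Two further devices are borrowed. Forcing with a weight budget and merging a few light tails goes back to \cite[Section 3]{GMN}. Obtaining a $\Sigma^0_1$ question by quantifying over a compact class that contains the given noneffective object is standard in the study of Ramsey's theorem; see for example \cite{DJ}. No result of these papers is used in the proofs of the two theorems. Section \ref{secdc} treats discrete covering and Section \ref{secmart} treats martingales. They can be read independently.

\medskip
\textbf{Notations.}
The empty string is $\bot$, the prefix relation is $\preceq$, and $X\uhr_n$ is the prefix of $X$ of length $n$. We write $[\rho]$ for the set of reals extending $\rho$, $\mu$ for Lebesgue measure on $2^\omega$, and $X\subseteq^*Y$ when $X\setminus Y$ is finite.

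Turing functionals $\Psi$ are $\{0,1\}$-valued. For $V\subseteq2^\omega$, the statement $\Psi^Y\in V$ includes that $\Psi^Y$ is total. A computation with a finite oracle $\sigma$ diverges if it makes a query outside the domain of $\sigma$, and $[\Psi^\sigma]$ is the set of reals that agree with $\Psi^\sigma$ wherever it converges.

We let $(U_m:m\in\omega)$ be the standard universal ML-test, $U_m=\bigcup_e W^e_{m+e+1}$, where $(W^e_r:r\in\omega)$ is the $e$th ML-test. Thus for every ML-test $(V_r:r\in\omega)$ and every $m$ there is an $r$ with $V_r\subseteq U_m$.

\section{Discrete covering without 1-randoms}\label{secdc}

\begin{theorem}\label{thdc}
Let $D_0,D_1,\dots$ be $\msf{DC}$ instances, not necessarily c.e. There is a set $G\subseteq\omega\times\omega$ of finite weight such that $D_e\subseteq^*G$ for every $e$ and $G$ computes no 1-random real.
\end{theorem}

Let the $D_e$ list the c.e.\ instances. Then $G\cup D_e$ is a $G$-computable solution to $D_e$, so we have:

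\begin{corollary}[Liu]
Some oracle with the discrete covering property computes no 1-random real.
\end{corollary}

\subsection{Proof of Theorem \ref{thdc}}

Through a computable bijection between $\omega\times\omega$ and $\omega$, we regard reals and binary strings as subsets of $\omega\times\omega$. Throughout, $\supseteq$ is inclusion of sets and $\succeq$ is extension of sequences.

A \emph{condition} is a triple $(\tau,X,b)$ with $\tau\prec X\in2^\omega$ and $\wt(X)<b<\infty$. No effectiveness is required of $X$. We identify the condition with the set
\[
\{Y\succ\tau: Y\supseteq X\text{ and }\wt(Y)\leq b\}.
\]
This set contains $X$, and it is closed because $\wt(Y)=\sup_n\wt(Y\uhr_n)$. An \emph{extension} of a condition is a condition contained in it. A condition \emph{forces} a requirement if all its members $G$ satisfy it. The requirements are
\begin{align*}
\mcal{R}'_e&:\ D_e\subseteq^*G,\\
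\mcal{R}_{\Psi,m}&:\ \Psi^G\text{ is not total, or }\Psi^G\in U_m.
\end{align*}
To force $\mcal{R}'_e$, extend $(\tau,X,b)$ to $(\tau,X\cup(D_e\setminus D_e\uhr_n),b)$, where $n\geq|\tau|$ is so large that the weight stays below $b$. The work lies in the other requirements.

\begin{lemma}\label{lemdc}
For all $\Psi$ and $m$, each condition has an extension forcing $\mcal{R}_{\Psi,m}$.
\end{lemma}

Given the lemma, take a decreasing sequence of conditions in which every requirement is forced at some point. By compactness they have a common member $G$, and this $G$ proves Theorem \ref{thdc}.

For the rest of the section, fix $\Psi$, $m$ and a condition $(\tau,X,b)$. Choose a rational $\delta>0$, and then replace $\tau$ by a longer prefix of $X$, so that
\begin{equation}\label{eqdelta}
\wt(X)+5\delta<b\qquad\text{and}\qquad\wt(X\setminus\tau)\leq\delta.
\end{equation}
Put
\[
\mcal{X}=\{Y\succ\tau:Y\supseteq X\},\qquad \|Y\|=\wt(Y\setminus X)/\delta.
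\]
Note that $\|\cdot\|$ is additive on disjoint sets.

An extension with no member on which $\Psi$ is total forces $\mcal{R}_{\Psi,m}$. So we may assume that there is no such extension. We use this assumption in the following form.
\begin{itemize}
\item[(T)] If $\sigma\prec Z\in\mcal{X}$ and $\|Z\|<c\leq4$, then there is a $Y\in\mcal{X}$ such that $Y\succ\sigma$, $Y\supseteq Z$, $\|Y\|<c$ and $\Psi^Y$ is total.
\end{itemize}
Indeed, we may suppose $\sigma\succeq\tau$ and take $Y$ from the extension $(\sigma,Z,\wt(X)+c'\delta)$, where $\|Z\|<c'<c$.

\subsection{Halving a reachable set}

\begin{definition}\label{defreach}
A clopen set $V\subseteq2^\omega$ is \emph{reachable} if for every $Z\in\mcal{X}$ with $\|Z\|\leq1$ there is a $Y\in\mcal{X}$ such that
\[
Y\supseteq Z,\qquad\|Y\|<1+3\|Z\|,\qquad\Psi^Y\in V.
\]
\end{definition}

By (T), the set $2^\omega$ is reachable. We need one case of Ramsey's theorem \cite{Ramsey}: if the two-element subsets of an infinite set are colored with finitely many colors, then there is a monochromatic \emph{triangle}, that is, three points whose three pairs have the same color.

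\begin{lemma}\label{lemhalf}
Every reachable set $V$ has a reachable subset of measure $\mu(V)/2$.
\end{lemma}

\begin{proof}
Let $n$ be such that membership in $V$ depends only on the first $n$ bits. For each pair $p=\{i,j\}$ with $n\leq i<j$, let
\[
V_p=\{x\in V:x(i)=x(j)\}.
\]
Then $\mu(V_p)=\mu(V)/2$. Among any three bits two are equal, so the three sets $V_p$ given by the pairs of a triangle cover $V$.

Suppose that no $V_p$ is reachable, and let $Z_p\in\mcal{X}$ with $\|Z_p\|\leq1$ witness this. For each $k$, color the pair $p$ with
\[
\big(Z_p\uhr_k,\ \lfloor k\|Z_p\|\rfloor\big).
\]
There are finitely many colors, so there is a monochromatic triangle. Let $Z^k_0,Z^k_1,Z^k_2$ be the witnesses attached to its pairs. By compactness of $2^\omega\times[0,1]$, we may restrict $k$ to a subsequence along which
\[
Z^k_e\to Z\quad\text{and}\quad\|Z^k_e\|\to\lambda\qquad(e=0,1,2).
\]
The choice of colors ensures that $Z$ and $\lambda$ do not depend on $e$. We have $Z\in\mcal{X}$ and $\|Z\|\leq1$, as these are closed conditions. Each finite subset of $Z$ is eventually contained in $Z^k_e$, so $\|Z^k_e\cap Z\|\to\|Z\|$. Hence
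\begin{equation}\label{eqescape}
\|Z^k_e\setminus Z\|\to\lambda-\|Z\|.
\end{equation}

Since $V$ is reachable, there is a $Y\in\mcal{X}$ with $Y\supseteq Z$, $\|Y\|<1+3\|Z\|$ and $\Psi^Y\in V$. Fix $\sigma\prec Y$ with $[\Psi^\sigma]\subseteq V$, and let
\[
Y_k=Y\cup Z^k_0\cup Z^k_1\cup Z^k_2\in\mcal{X}.
\]
Then $Y_k\to Y\cup Z=Y$, and \eqref{eqescape} gives
\begin{equation}\label{eqkey}
\limsup_k\|Y_k\|\leq\|Y\|+3(\lambda-\|Z\|)<1+3\lambda.
\end{equation}
So we can fix a $k$ such that $Y_k\succ\sigma$ and $\|Y_k\|<c$, where $c=1+3\min_e\|Z^k_e\|\leq4$.

By (T) there is a $Y^*\in\mcal{X}$ such that $Y^*\succ\sigma$, $Y^*\supseteq Y_k$, $\|Y^*\|<c$ and $\Psi^{Y^*}$ is total. Then $\Psi^{Y^*}\in V$, so $\Psi^{Y^*}\in V_p$ for some pair $p$ of the $k$th triangle. But $Y^*\supseteq Z_p$ and $\|Y^*\|<1+3\|Z_p\|$. This contradicts the choice of $Z_p$.
\end{proof}

\begin{remark}
Inequality \eqref{eqkey} explains the term $3\|Z\|$ in Definition \ref{defreach}. The weight $\lambda-\|Z\|$ escapes to infinity, and it is paid three times in the union $Y_k$. The same weight is missing from the limit $Z$, so the bound on $\|Y\|$ is lower by exactly the amount needed.
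\end{remark}

\subsection{Proof of Lemma \ref{lemdc}}

Reachability refers to $X$, so we pass to a consequence that does not. Let
\[
Q=\{Z\succ\tau:\wt(Z\setminus\tau)\leq\delta\}.
\]
This is a $\Pi^0_1$ class, and $X\in Q$ by \eqref{eqdelta}. Call a clopen set $V$ \emph{good} if for every $Z\in Q$ there is a string $\sigma\succeq\tau$ with
\begin{equation}\label{eqgood}
\sigma\supseteq Z\uhr_{|\sigma|},\qquad\wt(\sigma\setminus\tau)<5\delta,\qquad[\Psi^\sigma]\subseteq V.
\end{equation}
This says that $Q$ is covered by a class that is $\Sigma^0_1$ uniformly in $V$. By compactness, the collection of good clopen sets is c.e.

Every reachable $V$ is good. Indeed, if $Z\in Q$, then $Z\cup X\in\mcal{X}$ and $\|Z\cup X\|\leq1$. So there is a $Y\in\mcal{X}$ with $Y\supseteq Z$, $\|Y\|<4$ and $\Psi^Y\in V$. By \eqref{eqdelta} we have $\wt(Y\setminus\tau)<5\delta$, so every long enough $\sigma\prec Y$ satisfies \eqref{eqgood}.

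By Lemma \ref{lemhalf}, applied $r$ times starting from $2^\omega$, there is a good set of measure $2^{-r}$ for every $r$. Let $V_r$ be the first one enumerated. Then $(V_r:r\in\omega)$ is an ML-test, so $V_r\subseteq U_m$ for some $r$. Take $\sigma\succeq\tau$ satisfying \eqref{eqgood} for $V=V_r$ and $Z=X$. Then $\sigma\prec X\cup\sigma$ and $\wt(X\cup\sigma)<\wt(X)+5\delta<b$. So $(\sigma,X\cup\sigma,b)$ is an extension of $(\tau,X,b)$. It forces $\mcal{R}_{\Psi,m}$ because $[\Psi^\sigma]\subseteq U_m$. \qed

\section{Weak majorants of bounded martingales}\label{secmart}

A \emph{martingale} is a function $S:2^{<\omega}\to\mathbb{R}^{\geq0}$ with $2S(\rho)=S(\rho0)+S(\rho1)$ for all $\rho$. It satisfies
\begin{equation}\label{eqgrowth}
S(\rho)\leq2^{|\rho|}S(\bot).
\end{equation}
A tree $T\subseteq2^{<\omega}$ is \emph{homogeneous} if it has the form $\{\rho:\forall m<|\rho|\ \rho(m)\in B_m\}$ for some sets $B_m\subseteq\{0,1\}$.

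\begin{theorem}[Liu]\label{thmart}
Let $\overline{S}_0,\overline{S}_1,\dots$ be bounded martingales, of any complexity, with $\overline{S}_n(\bot)\to0$. Let $T$ be a homogeneous tree with no computable infinite path. Then there is a martingale $G$ such that $G\geq\overline{S}_n$ for infinitely many $n$ and $G$ computes no infinite path through $T$.
\end{theorem}

Our $G$ takes rational values, and as an oracle it supplies these values exactly. In particular it computes their binary expansions, so the conclusion also holds for the representation of martingales used in \cite{Liu20}.

For an integrable $f\geq0$ on $2^\omega$, let $S_f$ be the martingale $S_f(\rho)=2^{|\rho|}\int_{[\rho]}f\,d\mu$. The answers to the questions of Miller and Nies follow as in \cite{Liu20}.

\begin{corollary}[Liu]
Some oracle in $\mathrm{High(CR,MLR)}$ is not of PA degree. For each incomputable $C$ there is a $G\ngeq_TC$ with $\msf{CR}^G\subseteq\msf{MLR}^C\subseteq\msf{CR}^C$.
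\end{corollary}

\begin{proof}
Let $\overline{S}_n=S_{f_n}$, where $f_n$ is $n$ times the indicator function of $U_n$. A martingale that majorizes infinitely many $\overline{S}_n$ succeeds on every real in $\bigcap_nU_n$. For the first claim, take $B_m=\{0,1\}\setminus\{\varphi_m(m)\}$. For the second, use $U^C_n$ in place of $U_n$ and take $B_m=\{C(m)\}$.
\end{proof}

\subsection{Approximating a bounded martingale}

\begin{lemma}\label{lemapprox}
For every bounded martingale $S$ and every $\varepsilon>0$, there are a computable martingale $P:2^{<\omega}\to\mathbb{Q}$ and a bounded martingale $R$ such that $|S-P|\leq R$ and $R(\bot)\leq\varepsilon$.
\end{lemma}

\begin{proof}
The measure that gives $[\rho]$ mass $2^{-|\rho|}S(\rho)$ is bounded by a multiple of $\mu$. By the Radon--Nikodym theorem, $S=S_f$ for a bounded measurable $f\geq0$. Step functions are dense in $L^1$, so there is a rational-valued $g\geq0$, depending on finitely many bits, with $\int|f-g|\,d\mu\leq\varepsilon$. Let $P=S_g$ and $R=S_{|f-g|}$.
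\end{proof}

\subsection{Proof of Theorem \ref{thmart}}

A \emph{stem} of height $n$ is a function $s:2^{\leq n}\to\mathbb{Q}^{\geq0}$ that satisfies the martingale equation at all strings of length less than $n$. For a martingale $S$, we write $S<s$ if $S(\rho)<s(\rho)$ for all $\rho\in2^{\leq n}$.

A \emph{condition} is a pair $(s,S)$, where $s$ is a stem, $S$ is a bounded martingale and $S<s$. Its \emph{members} are the rational-valued martingales $G\succ s$ with $G>S$ everywhere. It \emph{forces} a requirement if all its members satisfy it. A condition $(s',S')$ \emph{extends} $(s,S)$ if $s'\succeq s$ and $S'\geq S$. The requirements are
\begin{align*}
\mcal{R}'_k&:\ G\geq\overline{S}_j\text{ for some }j\geq k,\\
\mcal{R}_\Psi&:\ \Psi^G\text{ is not an infinite path through }T.
\end{align*}
By \eqref{eqgrowth}, $(s,S+\overline{S}_j)$ is a condition for all large $j$, so we can force $\mcal{R}'_k$. We can also raise the height of the stem by one. For each $\rho$ on its top level, choose a rational $s(\rho0)$ with
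\[
S(\rho0)<s(\rho0)<2s(\rho)-S(\rho1),
\]
and put $s(\rho1)=2s(\rho)-s(\rho0)$.

\begin{lemma}\label{lemmart}
For every $\Psi$, each condition has an extension forcing $\mcal{R}_\Psi$.
\end{lemma}

Given the lemma, take successive extensions $(s_k,S_k)$, with heights tending to infinity, such that every requirement is forced at some point. Let $G=\bigcup_ks_k$. For all $k$ and $\rho$, and all large $j$, we have $G(\rho)=s_j(\rho)>S_j(\rho)\geq S_k(\rho)$. So $G$ is a member of all these conditions, which proves Theorem \ref{thmart}.

\begin{proof}[Proof of Lemma \ref{lemmart}]
Fix a condition $(s,S)$. By \eqref{eqgrowth} there is a rational $\varepsilon>0$ such that $S+N<s$ for every martingale $N$ with $N(\bot)\leq3\varepsilon$. Take $P$ and $R$ from Lemma \ref{lemapprox}, and an integer $M$ with $R\leq M$. Let
\[
Q=\{N:N\text{ is a martingale},\ N\leq M,\ N(\bot)\leq\varepsilon\}.
\]
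Then $R\in Q$, and $Q$ is compact in the product topology. Let $E$ be the set of pairs $(m,i)\in\omega\times\{0,1\}$ such that
\[
\text{for every $N\in Q$ there is a stem $t\succeq s$ with $P+N<t$ and $\Psi^t(m){\downarrow}=i$.}
\]

The set $E$ is c.e. Indeed, $P+N<t$ is an open condition on $N$. So $(m,i)\in E$ if and only if there is a finite set $F$ of stems $t\succeq s$ with $\Psi^t(m){\downarrow}=i$ such that
\begin{equation}\label{eqcover}
\forall N\in Q\ \exists t\in F\ \ (P+N<t).
\end{equation}
A martingale on $2^{\leq\ell}$ that obeys the two bounds defining $Q$ extends to a member of $Q$ by ceasing to bet. Hence \eqref{eqcover} is a statement about rational linear inequalities in finitely many real variables $N(\rho)$, and it is decidable uniformly in $F$.

One of the following two cases holds. Otherwise, sending $m$ to the first $i$ for which $(m,i)$ appears in $E$ would give a computable path through $T$.

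\medskip
\textbf{Case 1}: There is a pair $(m,i)\in E$ with $i\notin B_m$.

Taking $N=R$, we get a stem $t\succeq s$ with $S\leq P+R<t$ and $\Psi^t(m){\downarrow}=i$. Then $(t,S)$ extends $(s,S)$ and forces $\mcal{R}_\Psi$.

\medskip
\textbf{Case 2}: There is an $m$ with $(m,0)\notin E$ and $(m,1)\notin E$.

Let $N_i\in Q$ witness $(m,i)\notin E$, and put
\[
S^*=S+R+N_0+N_1.
\]
This martingale is bounded, and $S^*<s$ by the choice of $\varepsilon$. So $(s,S^*)$ extends $(s,S)$. Suppose that $\Psi^G(m){\downarrow}=i$ for a member $G$ of $(s,S^*)$. Then $\Psi^t(m){\downarrow}=i$ for some stem $t$ with $s\preceq t\prec G$. Since $P\leq S+R$, we have $P+N_i\leq S^*<t$, contrary to the choice of $N_i$. Thus $\Psi^G(m)$ diverges for every member $G$, and $(s,S^*)$ forces $\mcal{R}_\Psi$.
\end{proof}

\begin{remark}
Liu \cite[Section 1]{Liu20} suggested that finite variance should suffice in place of boundedness. The proof above confirms this. Finite variance means that
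\[
v(S)=\sup_n\ 2^{-n}\sum_{|\rho|=n}S(\rho)^2<\infty,
\]
and this property is preserved by sums. By the $L^2$ martingale convergence theorem, such an $S$ equals $S_f$ for some $f\in L^2$, so the martingale $R$ of Lemma \ref{lemapprox} has $v(R)<\infty$. In the definition of $Q$, replace $N\leq M$ by $v(N)\leq M$, where $M\geq v(R)$ is an integer. The class $Q$ is still closed, and it is compact by \eqref{eqgrowth}. Statement \eqref{eqcover} now involves quadratic inequalities, and it is still decidable, by Tarski's theorem that the first-order theory of the real field is decidable. Nothing else changes. The construction can start from any condition, so every martingale of finite variance has a majorant that is not of PA degree.
\end{remark}

\end{document}
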